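\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Damage spreading in spherical spin glasses via a principal eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two copies of the Langevin dynamics of a mixed spherical spin glass, driven by the same noise, synchronize in the thermodynamic limit. Throughout the ergodic phase, they do so if and only if an explicit self-adjoint operator has norm at most one. Otherwise their distance converges to a positive constant, and a tilted version of the operator gives the Lyapunov exponent. Enclosing this norm, we prove that damage spreads in the pure $p$-spin model at temperatures strictly above the dynamical glass transition, for every $p\ge3$, as predicted by Heerema and Ritort. For large $p$ the damage spreading transition is unique and occurs at $\beta^2\sim1/p$, whereas the glass transition occurs at $\beta^2\sim e$.
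\end{abstract}

\section{Introduction}

A noisy system may forget its initial condition in law and still remember it pathwise. To detect this, one runs two copies of the system with the same noise and watches their distance, called the \emph{damage}. For a one-dimensional diffusion in a confining potential the damage heals \cite{CF}. In a high-dimensional random landscape it need not, and the temperature at which it starts to spread marks a transition that no single trajectory reveals.

The basic mean-field example is the spherical $p$-spin model. For $x,y\in\R^N$ write $\ip xy=x\cdot y/N$ and $\|x\|^2=\ip xx$. Let $H$ be the centered Gaussian polynomial with covariance $N\beta^2\ip xy^p$. Langevin dynamics on the sphere $\{\|x\|=1\}$ is the It\^o equation
\begin{equation}\label{eq:sde}
\mathrm dx_t=\Big(P_{x_t}\nabla H(x_t)-\frac{N-1}{N}x_t\Big)\dd t+\sqrt2\,P_{x_t}\dd B_t,
\qquad P_x=I-\frac{xx^\top}{N}.
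\end{equation}
It is reversible for the Gibbs measure, whose density is proportional to $e^{H}$. For $p\ge3$, equilibrium correlations decay to zero in the limit $N\to\infty$ as long as $\beta<\beta_d$, where
\[
\beta_d^2=\frac{(p-1)^{p-1}}{p\,(p-2)^{p-2}}
\]
locates the \emph{dynamical glass transition} \cite{CHS}. Let $x_t,y_t$ solve \eqref{eq:sde} with the same $H$ and $B$, starting from independent Gibbs samples, and put
\begin{equation}\label{eq:Dinf}
D_\infty=\lim_{t\to\infty}\ \lim_{N\to\infty}\ \tfrac12\|x_t-y_t\|^2 .
\end{equation}
From formal mean-field equations and their numerical solution, Heerema and Ritort \cite{HR98,HR99} predicted that $D_\infty$ becomes positive at a temperature well above the glass transition. Thus a gradient system in equilibrium, with decaying correlations, should be chaotic. We know of no earlier proof of this prediction.

\subsubsection*{Summary of this paper}

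We work with any finite mixture of $p$-spin interactions with $p\ge2$, in its whole ergodic phase. We obtain:
\begin{itemize}
\item[(a)] a closed equation for the damage as $N\to\infty$ (Theorem \ref{thm:limit});
\item[(b)] a necessary and sufficient condition for $D_\infty>0$, and formulas for $D_\infty$ and for the Lyapunov exponent in the chaotic regime (Theorems \ref{thm:main} and \ref{thm:lyap});
\item[(c)] damage spreading strictly above every discontinuous glass transition (Proposition \ref{prop:disc});
\item[(d)] enclosures of the transition in the pure models (Section \ref{sec:encl}).
\end{itemize}
As in the prediction, $N\to\infty$ is always taken before $t\to\infty$.

\subsubsection*{The phase diagram of the pure $p$-spin model}

Below, $\lambda$ is the exponential growth rate of an infinitesimal damage, defined in \eqref{eq:lambda}.

\begin{thm}\label{thm:pure}
Let $p\ge3$ and $0<\beta<\beta_d$. The limit \eqref{eq:Dinf} exists, with the inner limit in probability, and $D_\infty>0$ if and only if $\lambda>0$. Moreover:
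\begin{itemize}
\item[(i)] $D_\infty=0$ if $\beta^2\le 1/(p(p-1))$.
\item[(ii)] $D_\infty>0$ if
\[
\beta^2>\min\Big\{\frac{p+1}{2(p-1)},\ \frac{2}{p-2}\Big\}.
\]
This threshold is at most $1$, while $\beta_d^2\ge4/3$.
\item[(iii)] For all sufficiently large $p$ there is $\beta_0=\beta_0(p)$ such that $D_\infty>0$ if and only if $\beta>\beta_0$, and
\[
p\beta_0^2=1+O(1/p).
\]
For $\beta>\beta_0$ with $p\beta^2$ bounded, $\lambda=p\beta^2-1+O(1/p)$.
\end{itemize}
\end{thm}

Since $\beta_d^2\to e$, the ratio of the two transition temperatures grows like $\sqrt{ep}$. For small $p$ we do not prove that there is only one transition between the bounds in (i) and (ii).

\subsection*{Previous work}

\noindent{\bf Damage spreading.} Derrida and Weisbuch \cite{DW} observed numerically that damage spreads in the paramagnetic phase of a three-dimensional spin glass. The closest work to ours is \cite{HR98,HR99}, which derives two-copy equations for the spherical model by formal arguments and studies them numerically. The phenomenon limits coupling methods for Markov chains \cite{BCK}. Indeed, $D_\infty>0$ rules out any contraction estimate for the synchronous coupling that is uniform in $N$. Sufficient conditions for the opposite behavior, synchronization by noise, are given in \cite{FGS}.

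\medskip
\noindent{\bf Langevin dynamics of spin glasses.} The limiting equations for one copy go back to \cite{CHS,CK}, and to \cite{BBM} for equilibrium initial data. Rigorous derivations and high-temperature analyses include \cite{BDG,DGM,DS}. A log-Sobolev inequality at sufficiently high temperature is proved in \cite{GJ}. These works do not treat two copies with common noise. Our derivation in the Appendix combines three known techniques: planting, used for these models in \cite{AMS25}; Gaussian conditioning \cite{Bolt,AMS21}; and time discretization \cite{CCM}.

\medskip
\noindent{\bf Lyapunov exponents as eigenvalues.} In the physics of random neural networks, the mean-field Lyapunov exponent is read off from the ground state of a Schr\"odinger operator \cite{SCS,SGH}. Ladder kernels play the same role in the Sachdev--Ye--Kitaev model \cite{MS}. Our operator is of this type, and it is nonlocal because of the memory in the limiting dynamics. To pass from the linearized to the nonlinear problem we use concavity, as in threshold theorems for epidemics \cite{Diek}.

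\section{Preliminaries}

\subsection{The ergodic phase}

From now on the temperature is absorbed into the covariance. Let $\xi(q)=\sum_{p=2}^P\gamma_p^2q^p$ be a nonzero polynomial, and let
\[
H(x)=\sum_{p=2}^P\gamma_pN^{-(p-1)/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}x_{i_1}\cdots x_{i_p}
\]
with independent standard Gaussian coefficients. Then $\E H(x)H(y)=N\xi(\ip xy)$. The following is in force throughout.

\begin{ass}\label{ass}
$\xi''(0)<1$, and $(1-q)\xi'(q)<q$ for all $q\in(0,1]$.
\end{ass}

For $\xi=\beta^2\xi_0$ this means $\beta<\beta_d$, where
\begin{equation}\label{eq:betad}
\beta_d^{-2}=\sup_{0<q\le1}\frac{(1-q)\xi_0'(q)}{q}.
\end{equation}

We write $f*g(t)=\int_0^tf(t-s)g(s)\dd s$ and $\hat f(z)=\int_0^\infty e^{-zt}f(t)\dd t$. The equilibrium correlation function solves
\begin{equation}\label{eq:mct}
\dot C+C+\xi'(C)*\dot C=0,\qquad C(0)=1 .
\end{equation}

\begin{thm}[G\"otze and Sj\"ogren \cite{GS}]
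For every polynomial $\xi'$ with nonnegative coefficients, \eqref{eq:mct} has a unique solution. It is completely monotone: $C(t)=\int e^{-at}\pi(\mathrm da)$ for a probability measure $\pi$ on $[0,\infty)$.
\end{thm}

We set
\[
R=-\dot C,\qquad m=\xi'(C),\qquad V=\xi''(C),\qquad \mu=1+\xi'(1).
\]
The functions $C,R,m,V$ are positive and nonincreasing on $[0,\infty)$. We extend $C,m,V$ to even functions on $\R$. Equation \eqref{eq:mct} reads $R=C-m*R$, so $\int a\,\pi(\mathrm da)=R(0)=1$.

\begin{lem}\label{lem:C}
\begin{itemize}
\item[(a)] $\hat R(z)=(1+z+z\hat m(z))^{-1}$ and $\hat C=(1+\hat m)\hat R$.
\item[(b)] $C$ is integrable and tends to $0$. In particular, $R$ is a probability density.
\item[(c)] $\dot R=-\mu R+(VR)*R$ and $\dot C=-\mu C+m+(VR)*C$.
\item[(d)] $e^{-\mu t}\le R(t)\le C(t)-\xi'(C(t))(1-C(t))$. In particular, $C(t)\ge e^{-t}$.
\item[(e)] For all $t,s\ge0$,
\begin{align*}
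C(t-s)={}&C(t)C(s)+2\int_0^{t\wedge s}R(t-u)R(s-u)\dd u\\
&+\int_0^t\!\!\int_0^sR(t-u)R(s-v)\,m(u-v)\dd v\dd u .
\end{align*}
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is the Laplace transform of $R=C-m*R$, together with $z\hat C=1-\hat R$.

Letting $t\to\infty$ in $R=C-m*R$ shows that $q=C(\infty)$ satisfies $q=(1-q)\xi'(q)$, so $q=0$. Since $\xi''(0)<1$, there is $\theta<1$ with $m\le\theta C$ at large times. By (a), $\hat C(z)\le1+\hat m(z)\le c+\theta\hat C(z)$, with $c$ independent of $z>0$. This proves (b).

We have $\dot m=-VR$. Differentiating $R=C-m*R$ gives the first equation in (c). The second follows from the integration by parts $(VR)*C=m(0)C-m+m*R$.

The lower bound in (d) follows from $\dot R\ge-\mu R$. The upper bound follows from $m*R(t)\ge m(t)(1-C(t))$.

For (e), take Laplace transforms in $t$ and $s$, with variables $z$ and $w$. For even $f$, the transform of $f(t-s)$ is $(\hat f(z)+\hat f(w))/(z+w)$. Put $A=1+\hat m(z)$ and $A'=1+\hat m(w)$. By (a), both sides have the transform
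\[
\hat R(z)\hat R(w)\Big(AA'+\frac{A+A'}{z+w}\Big).\qedhere
\]
\end{proof}

\subsection{Two copies with common noise}

We consider two ways of creating damage. In both, $x_t$ and $y_t$ solve \eqref{eq:sde} with the same $H$, and each is stationary given $H$.
\begin{itemize}
\item[(I)] \emph{Independent start.} Given $H$, the points $x_0,y_0$ are independent Gibbs samples. The two copies have the same Brownian motion.
\item[(P)] \emph{Perturbed start.} The point $x_0=y_0$ is a Gibbs sample. The Brownian increments of the two copies are independent on $[0,\tau]$ and identical afterwards. Here $\tau>0$ is fixed.
\end{itemize}
Define
\[
S(t,s)=\begin{cases}C(t)C(s)&\text{in case (I)},\\[2pt]
2\int_0^{\tau\wedge t\wedge s}R(t-u)R(s-u)\dd u&\text{in case (P)},\end{cases}
\]
and, for $0\le d\le C(r)$,
\[
G(r,d)=\xi'(C(r))-\xi'(C(r)-d).
\]
The function $G(r,\cdot)$ is increasing and concave. It vanishes at $0$, where its slope is $V(r)$, and it is strictly concave unless $\xi$ is quadratic. The \emph{damage equation} is
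\begin{equation}\label{eq:damage}
\Delta(t,s)=S(t,s)+\int_0^t\!\!\int_0^sR(t-u)R(s-v)\,G\big(u-v,\Delta(u,v)\big)\dd v\dd u .
\end{equation}
By Lemma \ref{lem:C}(e), its right side preserves the bounds $0\le\Delta(t,s)\le C(t-s)$. Picard iteration gives a unique solution within these bounds, and this solution is locally Lipschitz.

\begin{thm}\label{thm:limit}
In cases (I) and (P), for all $t,s\ge0$ and in probability as $N\to\infty$,
\[
\ip{x_t}{x_s}\to C(t-s),\qquad \ip{x_t}{y_s}\to C(t-s)-\Delta(t,s).
\]
In particular, $\frac12\|x_t-y_t\|^2\to D(t):=\Delta(t,t)$.
\end{thm}

The proof is given in the Appendix.

\section{Damage spreading via a principal eigenvalue}

\subsubsection*{Setting}

For $z\ge0$ define the tilted response function and its autocorrelation by
\[
R_z(t)=e^{-zt}R(t),\qquad k_z(r)=\int_0^\infty R_z(u)R_z(u+|r|)\dd u .
\]
Let $K_z$ be convolution with $k_z$ on $\R$. It is the nonnegative Fourier multiplier $|\hat R(z+i\omega)|^2$. Put
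\begin{equation}\label{eq:rho}
\rho(z)=\big\|V^{1/2}K_zV^{1/2}\big\|_{L^2(\R)\to L^2(\R)}
=\sup_{f}\frac{\int f\,K_zf}{\int f^2/V}.
\end{equation}
Since the kernel is positive, the supremum may be restricted to $f\ge0$. We omit $z$ when $z=0$. Thus $k$ is a positive probability density. Letting $t,s\to\infty$ in Lemma \ref{lem:C}(e), with $t-s$ fixed, gives
\begin{equation}\label{eq:stat}
C=2k+Km .
\end{equation}

\subsection{The threshold and the Lyapunov exponent}

\begin{thm}\label{thm:main}
Consider case (I), or case (P) with any $\tau>0$.
\begin{itemize}
\item[(a)] If $\rho\le1$, then $D(t)\to0$ as $t\to\infty$.
\item[(b)] If $\rho>1$, the equation
\begin{equation}\label{eq:fixed}
\delta=K\,G(\cdot,\delta),\qquad0\le\delta\le C,
\end{equation}
has exactly one nonzero solution $\delta_*$. For every $r$, $\Delta(t+r,t)\to\delta_*(r)$ as $t\to\infty$. In particular, $D(t)\to\delta_*(0)\in(0,1-2k(0)]$.
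\end{itemize}
\end{thm}

So above the threshold, any initial damage grows or shrinks to the same limit. To describe its early growth, write $D_\tau$ for the damage in case (P), and define the \emph{Lyapunov exponent}
\begin{equation}\label{eq:lambda}
\lambda=\limsup_{t\to\infty}\frac1{2t}\log\Big(\lim_{\tau\downarrow0}\frac{D_\tau(t)}{\tau}\Big).
\end{equation}

\begin{thm}\label{thm:lyap}
The inner limit in \eqref{eq:lambda} exists for $t>0$. If $\rho\le1$, then $\lambda\le0$. If $\rho>1$, then the upper limit is a limit, and $\lambda$ is the unique positive solution of $\rho(\lambda)=1$.
\end{thm}

\subsection{Proofs}

We begin with two lemmas. The first uses Kingman's convexity argument \cite{King}.

\begin{lem}\label{lem:rho}
The function $\rho(\cdot)$ is continuous and strictly decreasing on $[0,\infty)$, and $\rho(z)\le\xi''(1)/(1+z)^2$.
\end{lem}

\begin{proof}
The bound follows from $V\le\xi''(1)$ and $\|K_z\|=\hat R(z)^2\le(1+z)^{-2}$. Continuity follows from that of $z\mapsto R_z\in L^1$. For $f\ge0$, the function $z\mapsto\int fK_zf$ is convex and nonincreasing, so the same holds for $\rho(\cdot)$. A positive convex function that tends to $0$ is strictly decreasing.
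\end{proof}

\begin{lem}\label{lem:sub}
Let $z\ge0$ and $\rho(z)>1$.
\begin{itemize}
\item[(a)] There are $L>0$, $\theta>1$ and a function $\phi$, continuous and positive on $[-L,L]$ and zero elsewhere, such that
\[
\int_0^L\!\!\int_0^LR_z(u)R_z(v)\,(V\phi)(r-u+v)\dd u\dd v\ge\theta\phi(r)\qquad(r\in\R).
\]
\item[(b)] Let $\Psi(r,d)\ge0$ be nondecreasing in $d$. Suppose that, for some $d_0>0$, we have $\Psi(r,d)\ge V(r)d/\theta$ whenever $|r|\le L$ and $d\le d_0$. Let $U$ be continuous and positive on $[1,\infty)^2$, with
\[
U(t,s)>\int_0^L\!\!\int_0^LR_z(u)R_z(v)\,\Psi\big(t-s-u+v,\,U(t-u,s-v)\big)\dd u\dd v
\]
for $t,s\ge1+L$. Then $U(t,s)\ge\eps\phi(t-s)$ on $[1,\infty)^2$ for all small $\eps>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In \eqref{eq:rho}, replace $R_z$ by its restriction to $[0,L]$ and $V$ by its restriction to $[-L,L]$. By monotone convergence, the resulting operator has norm $\theta>1$ for large $L$. It is a compact nonnegative operator on $L^2(-L,L)$. Its kernel is continuous and nonnegative, and is positive when $|r-r'|<L$. Hence it has a continuous positive eigenfunction $\psi$ with eigenvalue $\theta$. Take $\phi=V^{-1/2}\psi$.

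(b) By compactness, for small $\eps$ we have $\eps\phi\le d_0$, and $U(t,s)>\eps\phi(t-s)$ whenever $t\wedge s\le1+L$. The set where $U(t,s)\le\eps\phi(t-s)$ is closed. If it is nonempty, choose a point in it with $t+s$ minimal. There $t,s>1+L$. At all other points $(t-u,s-v)$ with $u,v\in[0,L]$, the reverse inequality holds. The hypothesis and (a) then give $U(t,s)>\eps\phi(t-s)$, a contradiction.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}

Let $\mathcal T\delta=K\,G(\cdot,\delta)$ for $0\le\delta\le C$. This map is monotone, and $\mathcal TC=C-2k$ by \eqref{eq:stat}. So $\mathcal T^nC$ decreases to a solution $\delta_*\le C-2k$ of \eqref{eq:fixed}. By monotonicity, $\delta_*$ dominates every $\delta$ with $\delta\le\mathcal T\delta$. Every nonzero solution of \eqref{eq:fixed} is positive everywhere, because $k>0$. All the integrals below are finite, because $C\in L^1\cap L^\infty$.

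Let $\delta^+(r)$ and $\delta^-(r)$ be the upper and lower limits of $\Delta(t+r,t)$ as $t\to\infty$. Since $S(t+r,t)\to0$, Fatou's lemma applied to \eqref{eq:damage} gives
\[
\delta^+\le\mathcal T\delta^+,\qquad\delta^-\ge\mathcal T\delta^- .
\]
In particular, $\delta^+\le\delta_*$.

If $\xi$ is quadratic, then $\rho=\xi''(0)<1$ and $\|\delta_*\|_\infty\le\xi''(0)\|\delta_*\|_\infty$. So $\delta_*=0$ and the theorem holds. Assume from now on that $\xi$ is not quadratic.

\medskip\noindent(a) Suppose $\delta_*\ne0$ and put $f=G(\cdot,\delta_*)$. Strict concavity gives $0<f<V\delta_*$. Therefore
\[
\int fKf=\int f\delta_*>\int f^2/V,
\]
which means $\rho>1$. So $\rho\le1$ implies $\delta^+=\delta_*=0$.

\medskip\noindent(b) We first prove uniqueness, by the symmetry argument of \cite{BO}. Let $\delta$ be a nonzero solution, so that $0<\delta\le\delta_*$. Since $K$ is symmetric, $\int\delta_*\,G(\cdot,\delta)=\int\delta\,G(\cdot,\delta_*)$. That is,
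\[
\int\delta\delta_*\Big(\frac{G(\cdot,\delta)}{\delta}-\frac{G(\cdot,\delta_*)}{\delta_*}\Big)=0 .
\]
As $G(r,d)/d$ is strictly decreasing in $d$, and both solutions are continuous, this forces $\delta=\delta_*$.

Now apply Lemma \ref{lem:sub} with $z=0$, $U=\Delta$ and $\Psi(r,d)=G(r,d\wedge C(r))$. The condition on $\Psi$ holds because $G(r,d)/d\to V(r)$ as $d\to0$, uniformly for $|r|\le L$. The strict inequality holds because $S>0$. For small $\eps$ we obtain $\delta^-\ge\eps\phi$, and part (a) of the lemma gives $\mathcal T(\eps\phi)\ge\eps\phi$. So $\mathcal T^n(\eps\phi)$ increases to a nonzero solution of \eqref{eq:fixed}, which must be $\delta_*$. Since $\delta^-\ge\mathcal T^n\delta^-\ge\mathcal T^n(\eps\phi)$, we conclude that $\delta^-\ge\delta_*\ge\delta^+$. \qed

\subsubsection*{Proof of Theorem \ref{thm:lyap}}

In case (P) we have $S/\tau\le2$, and $S(t,s)/\tau\to2R(t)R(s)$ for $t,s>0$. Gronwall's inequality gives $\Delta=O(\tau)$ on compact sets. Also $G(r,d)=V(r)d+O(d^2)$. Hence $\Delta/\tau$ converges, for $t,s>0$, to the solution of
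\[
\Gamma(t,s)=2R(t)R(s)+\int_0^t\!\!\int_0^sR(t-u)R(s-v)V(u-v)\Gamma(u,v)\dd v\dd u .
\]
The function $\Gamma_z(t,s)=e^{-z(t+s)}\Gamma(t,s)$ solves the same equation with $R_z$ in place of $R$.

If $\rho(z)>1$, apply Lemma \ref{lem:sub} with $U=\Gamma_z$ and $\Psi(r,d)=V(r)d$. It gives $\Gamma(t,t)\ge c\,e^{2zt}$ for $t\ge1$, with $c>0$.

Suppose instead that $z>0$ and $\rho(z)<1$. Extend $\Gamma_z$ by zero outside the quadrant, and let $\psi(r)=\int\Gamma_z(s+r,s)\dd s$. Integrating the Neumann series for $\Gamma_z$ along diagonals gives
\[
\psi=2\sum_{n\ge0}(K_zV)^nk_z .
\]
For $n\ge1$, the Cauchy--Schwarz inequality gives
\[
\|(K_zV)^nk_z\|_\infty\le\xi''(1)\,\|k_z\|_2^2\,\rho(z)^{n-1}.
\]
So $\psi$ is bounded. Since $R_z$ is decreasing and at most $1$, we have $R_z(u)R_z(v)\le R_z(|u-v|)$. Consequently, for all $t$,
\[
\Gamma_z(t,t)\le2+\int_\R R_z(|r|)V(r)\psi(r)\dd r<\infty .
\]
Thus $\Gamma(t,t)=O(e^{2zt})$. The theorem follows from these two bounds and Lemma \ref{lem:rho}. \qed

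\section{Two worked examples}

\subsection{The quadratic model}

If $\xi$ is quadratic, then $V$ is constant and $\rho=\xi''(0)$. So the damage heals in the whole ergodic phase, and $\rho$ reaches $1$ exactly at $\beta_d$. The landscape is a quadratic form, and we record this case only for contrast with the next one.

\subsection{Discontinuous glass transitions}

The glass transition of $\xi=\beta^2\xi_0$ is called \emph{discontinuous} if the supremum in \eqref{eq:betad} is attained at some $q_d>0$. This holds, for example, whenever $\xi_0''(0)=0$.

\begin{prop}\label{prop:disc}
If the transition is discontinuous, there is $\beta_1<\beta_d$ such that $\rho>1$ for all $\beta\in(\beta_1,\beta_d)$.
\end{prop}

\begin{proof}
Use the trial function $f=VC$, and let
\[
n=f-m=C\xi''(C)-\xi'(C)\ge0 .
\]
By \eqref{eq:stat}, $Kf=C-2k+Kn$. Since $f\le\xi''(1)$ and $\int k=1$,
\[
\int fKf-\int f^2/V=\int fKn-2\int fk\ge\int fKn-2\xi''(1).
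\]
Define $t_\beta$ by $C(t_\beta)=q_d$. By Lemma \ref{lem:C}(d),
\[
t_\beta\ge\int_{q_d}^1\frac{\mathrm dq}{q-\beta^2(1-q)\xi_0'(q)} .
\]
At $\beta=\beta_d$ the denominator is a polynomial that vanishes at $q_d<1$. Hence $t_\beta\to\infty$ as $\beta\uparrow\beta_d$.

The mixture is not quadratic, since $q_d>0$. So on $[-t_\beta,t_\beta]$ both $f$ and $n$ are bounded below by a positive constant, uniformly for $\beta\ge\beta_d/2$. Lemma \ref{lem:C}(d) also gives $k(r)\ge e^{-\mu|r|}/(2\mu)$, and $\mu$ stays bounded. Therefore $\int fKn\to\infty$ as $\beta\uparrow\beta_d$.
\end{proof}

\section{Enclosures of the principal eigenvalue}\label{sec:encl}

In this section $\xi(q)=\beta^2q^p$ with $p\ge3$, and we prove Theorem \ref{thm:pure}. Its first assertion follows from Theorems \ref{thm:limit}, \ref{thm:main} and \ref{thm:lyap}. Part (i) follows from $\rho\le\xi''(1)$. Throughout, put $b=p\beta^2=\xi'(1)$.

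\subsection{Explicit bounds for every $p\ge3$}

\begin{lem}\label{lem:trial}
$\rho\ge(p-1)(1-2k(0))$.
\end{lem}

\begin{proof}
Since $R(t)=\int ae^{-at}\pi(\mathrm da)$, Lemma \ref{lem:C}(a) gives
\begin{equation}\label{eq:kspec}
k(r)=\int e^{-a|r|}g(a)\,\pi(\mathrm da),\qquad
g(a)=a\hat R(a)=\frac{1}{a^{-1}+1+\hat m(a)} .
\end{equation}
The function $g$ is increasing, and $e^{-a|r|}$ is nonincreasing in $a$. Chebyshev's association inequality gives $k\le k(0)C$. Take $f=VC=(p-1)m$. By \eqref{eq:stat},
\[
Kf=(p-1)(C-2k)\ge(p-1)(1-2k(0))\,C .
\]
Multiply by $f$, integrate, and use $fC=f^2/V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}(ii)]
We bound $k(0)$ in two ways. First, substituting $q=C(t)$ and using Lemma \ref{lem:C}(d),
\[
k(0)=\int_0^\infty R^2\dd t\le\int_0^1\big(q-(1-q)\xi'(q)\big)\dd q=\frac12-\frac{\beta^2}{p+1}.
\]
So $\rho\ge2\beta^2(p-1)/(p+1)$.

Second, $C\ge e^{-t}$ gives $\hat m(a)\ge b/(a+p-1)$. Hence
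\[
g(a)\le\bar g(a):=\Big(\frac1a+1+\frac{b}{a+p-1}\Big)^{-1}.
\]
The function $\bar g$ is concave, being the reciprocal of a sum of reciprocals of positive affine functions. As $\pi$ has mean $1$, Jensen's inequality and \eqref{eq:kspec} give $k(0)\le\bar g(1)=1/(2+\beta^2)$. So $\rho\ge(p-1)\beta^2/(2+\beta^2)$.

These two lower bounds exceed $1$ when $\beta^2>(p+1)/(2(p-1))$ and when $\beta^2>2/(p-2)$, respectively. Finally,
\[
\beta_d^2=\frac{p-1}{p}\Big(1+\frac1{p-2}\Big)^{p-2}\ge\frac43 .\qedhere
\]
\end{proof}

\subsection{A unique transition for large $p$}

Fix $b_*\ge3$ and let $b\in[0,b_*]$. For large $p$ this range lies in the ergodic phase. Put
\[
v=(p-1)C^{p-2},\qquad\sigma(z,b)=\|v^{1/2}K_zv^{1/2}\|,
\]
so that $V=bv$ and $\rho(z)=b\,\sigma(z,b)$. These definitions also make sense at $b=0$, where $C=R=e^{-t}$ for $t\ge0$. Implicit constants below depend only on $b_*$.

\begin{prop}\label{prop:largep}
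For large $p$, uniformly in $z\ge0$ and $b_1,b_2\in[0,b_*]$,
\[
|\sigma(z,b_1)-\sigma(z,b_2)|=O\Big(\frac{|b_1-b_2|}{p}\Big),\qquad
\sigma(z,0)=\frac1{1+z}+O\Big(\frac1p\Big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a priori bounds.} On $[0,1]$ we have $R\ge\kappa:=e^{-1-b_*}$. So $C(t)\le e^{-\kappa(t\wedge1)}$ for all $t\ge0$. By Lemma \ref{lem:C}(a) and (b),
\[
\hat C(0)=1+\hat m(0)\le1+b_*+b_*e^{-\kappa(p-2)}\hat C(0).
\]
Hence $\hat C(0)=O(1)$. Splitting the integrals at $t=1$, we get for $j=1,2,3$
\begin{equation}\label{eq:moments}
\int_0^\infty C^{p-j}\dd t=O(p^{-1}),\qquad\int_0^\infty(t\wedge1)\,C^{p-j}\dd t=O(p^{-2}).
\end{equation}

\emph{Step 2: dependence on $b$.} Use the subscripts $1,2$ for the parameters $b_1,b_2$, and let $\eta=\|m_1-m_2\|_{L^1(0,\infty)}$. Lemma \ref{lem:C}(a) gives
\[
C_1-C_2=(R_1*R_2)*(m_1-m_2).
\]
Now $0\le R_1*R_2\le t\wedge1$, and the derivative $R_2+\dot R_1*R_2$ of this convolution lies in $[-1,1]$. Thus
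\[
|C_1(t)-C_2(t)|\le(t\wedge1)\eta,\qquad\|R_1-R_2\|_\infty\le\eta .
\]
Inserting the first bound in $m_i=b_iC_i^{p-1}$ and using \eqref{eq:moments} yields
\[
\eta\le O(|b_1-b_2|/p)+O(1/p)\,\eta .
\]
So $\eta=O(|b_1-b_2|/p)$. In the same way, $\|v_1-v_2\|_1=O(\eta)$ and $\|v_i\|_1=O(1)$. Since $\int R_i=1$, the two kernels $k_z$ differ by at most $2\eta$ in the supremum norm.

By the Hilbert--Schmidt bound, changing the kernel changes $\sigma$ by at most $2\eta\|v_1\|_1$. Next, $\sigma=\|K_z^{1/2}vK_z^{1/2}\|$. By the trace bound, changing $v$ changes this norm by at most $k_z(0)\|v_1-v_2\|_1$, where $k_z(0)\le1$. This proves the first estimate.

\emph{Step 3: the case $b=0$.} Here
\[
k_z(r)=\frac{e^{-(1+z)|r|}}{2(1+z)},\qquad v(r)=(p-1)e^{-(p-2)|r|}.
\]
We have $|k_z(r-r')-k_z(0)|\le(|r|+|r'|)/2$. So replacing $k_z$ by the constant $k_z(0)$ changes the operator by $O(1/p)$ in Hilbert--Schmidt norm. The resulting operator has rank one and norm
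\[
k_z(0)\int v=\frac{p-1}{(p-2)(1+z)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}(iii)]
By Proposition \ref{prop:largep}, for large $p$ the map $b\mapsto\rho=b\,\sigma(0,b)$ is continuous and strictly increasing on $[0,3]$, and it equals $b+O(1/p)$. It therefore crosses $1$ exactly once, at a point $b_0=1+O(1/p)$. For $b\ge3$ and $p>6$ we have $\beta^2>2/(p-2)$, so $\rho>1$ by the proof of part (ii). This gives $\beta_0^2=b_0/p$. Finally, for $b_0<b\le b_*$,
\[
1=\rho(\lambda)=\frac{b}{1+\lambda}+O(1/p),
\]
which gives $\lambda=b-1+O(1/p)$.
\end{proof}

\section{Outlook}

\subsubsection*{Uniqueness of the transition}
Theorem \ref{thm:main} decides the fate of the damage at every $\beta<\beta_d$, but we show that $\rho-1$ changes sign only once just for large $p$. Since $\rho$ is determined by the scalar equation \eqref{eq:mct}, validated numerics could plausibly settle this for $p=3$.

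\subsubsection*{Exchanging the limits}
We do not know whether the top Lyapunov exponent of \eqref{eq:sde} at fixed $N$ converges to $\lambda$ in the chaotic regime. A proof would need control of the tangent flow over times that are long compared with any function of $N$.

\subsubsection*{The glassy phase}
For $\beta>\beta_d$ the function $C$ no longer tends to zero. We expect a similar criterion to govern synchronization inside a single metastable state.

\appendix
\section{Appendix}

We prove Theorem \ref{thm:limit}. For random variables or vectors, $U\approx U'$ will mean the following: for every $\eta>0$ there is $c>0$ such that, for large $N$, their distance exceeds $\eta$ with probability at most $e^{-cN}$. Vectors are measured in the norm $\|\cdot\|$.

\subsection{Planting}

Let $\mathcal Z$ be the average of $e^H$ over the sphere, so that $\E\mathcal Z=e^{N\xi(1)/2}$. We use the following consequence of the spherical Parisi formula \cite{Tal,Chen}:
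\begin{quote}
If $\xi(q)+q+\log(1-q)\le0$ on $[0,1)$, then $N^{-1}\log\mathcal Z\to\xi(1)/2$ in probability.
\end{quote}
Its hypothesis follows by integrating the inequality $\xi'(q)\le q/(1-q)$ of Assumption \ref{ass}.

For $n\in\{1,2\}$, let $e_1,\dots,e_n$ denote the starting points. Under the true law $\P$ they are independent Gibbs samples given $H$. Under the \emph{planted} law $\P_n$ they are independent and uniform on the sphere, and
\[
H(x)=\tilde H(x)+N\sum_{a\le n}\xi(\ip x{e_a}),
\]
where $\tilde H$ is an independent copy of the original field. All driving noises have the same law under $\P$ and $\P_n$.

\begin{lem}\label{lem:plant}
If $U\approx0$ under $\P_1$, then $U\to0$ in probability under $\P$. The same holds for $\P_2$, provided that $\ip{e_1}{e_2}\to0$ in probability under $\P$.
\end{lem}

\begin{proof}
The Gaussian change of measure formula gives
\[
\frac{\mathrm d\P}{\mathrm d\P_1}=\frac{\E\mathcal Z}{\mathcal Z},\qquad
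\frac{\mathrm d\P}{\mathrm d\P_2}=\Big(\frac{\E\mathcal Z}{\mathcal Z}\Big)^2e^{N\xi(\ip{e_1}{e_2})}.
\]
For every $c>0$, these densities are at most $e^{cN/2}$ with $\P$-probability tending to $1$. So an event of planted probability at most $e^{-cN}$ has $\P$-probability tending to $0$.
\end{proof}

\subsection{Gaussian conditioning}

Work under $\P_n$. Let $g_1,\dots,g_\ell\in\R^N$ be centered Gaussian vectors, independent of $\tilde H$ and the $e_a$, with $\operatorname{Cov}(g_i,g_j)=\Theta_{ij}I$. Assume that the matrix $\Theta$ is positive definite. For fixed real coefficients, define
\begin{equation}\label{eq:iter}
u_i=\sum_ab_{ia}e_a+\sum_{j<i}a_{ij}w_j,\qquad w_i=\nabla H(u_i)+g_i .
\end{equation}
We compare \eqref{eq:iter} with a recursion for scalar Gaussian variables. Let the $E_a$ be independent standard Gaussians, and set
\begin{align*}
U_i&=\sum_ab_{ia}E_a+\sum_{j<i}a_{ij}W_j,\\
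W_i&=Z_i+\sum_a\xi'(\E U_iE_a)E_a+\sum_{j<i}\xi''(q_{ij})\,r_{ij}U_j .
\end{align*}
Here $q_{ij}=\E U_iU_j$. The $Z_i$ are centered, jointly Gaussian and independent of the $E_a$, with $\E Z_iZ_j=\xi'(q_{ij})+\Theta_{ij}$. The number $r_{ij}$ is the coefficient of $Z_j$ in $U_i$, so $r_{ij}=0$ for $j\ge i$.

The next lemma is a linear case of state evolution \cite{Bolt,AMS21}. The added noise makes a short proof possible.

\begin{lem}\label{lem:se}
Under $\P_n$, $\ip{u_i}{u_j}\approx q_{ij}$ for all $i,j$.
\end{lem}

\begin{proof}
Put
\[
\tilde w_i=\nabla\tilde H(u_i)+g_i=w_i-\sum_a\xi'(\ip{u_i}{e_a})e_a,\qquad
z_i=\tilde w_i-\sum_{j<i}\xi''(q_{ij})r_{ij}u_j .
\]
We show by induction on $i$ that the Gram matrix of the $e_a$ and $z_1,\dots,z_i$ is $\approx$ the covariance matrix of the $E_a$ and $Z_1,\dots,Z_i$. For $i=0$ this says that independent uniform points are nearly orthogonal.

Suppose the claim holds for $i-1$. Then, for $j\le i$, the vector $u_j$ is $\approx$ the linear combination of the $e_a$ and $z_k$ with the coefficients that express $U_j$ through the $E_a$ and $Z_k$. In particular, $\hat q_{jk}:=\ip{u_j}{u_k}\approx q_{jk}$ for $j,k\le i$.

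Each $u_j$ is determined by the $e_a$ and $\tilde w_1,\dots,\tilde w_{j-1}$. Hence the law of $\tilde w_i$, given the $e_a$ and $\tilde w_1,\dots,\tilde w_{i-1}$, is found by Gaussian conditioning with $u_1,\dots,u_i$ treated as deterministic. For deterministic points, the covariance $\Sigma_{jk}$ of $\tilde w_j$ and $\tilde w_k$ acts by
\[
\Sigma_{jk}\,y=\big(\xi'(\hat q_{jk})+\Theta_{jk}\big)y+\xi''(\hat q_{jk})\ip{u_j}{y}\,u_k .
\]
These blocks are bounded when the $\hat q_{jk}$ are. The block matrix $\Sigma=(\Sigma_{jk})_{j,k<i}$ is bounded below by the least eigenvalue of $\Theta$.

Let $\Lambda=(\E Z_jZ_k)_{j,k<i}$ and $y_k=\sum_{j<i}(\Lambda^{-1})_{kj}z_j$. The induction hypothesis gives $\ip{u_j}{y_k}\approx r_{jk}$ for $j\le i$ and $k<i$. Therefore
\begin{equation}\label{eq:regress}
\sum_{k<i}\Sigma_{jk}y_k\approx\sum_{k<i}(\E Z_jZ_k)\,y_k+\sum_{k<j}\xi''(q_{jk})r_{jk}u_k
\qquad(j\le i).
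\end{equation}
For $j<i$, the right side equals $\tilde w_j$. Since $\Sigma^{-1}$ is bounded, $\Sigma^{-1}(\tilde w_j)_{j<i}\approx(y_k)_{k<i}$. So the conditional mean of $\tilde w_i$ is $\approx$ the right side of \eqref{eq:regress} with $j=i$. Equivalently, the conditional mean of $z_i$ is $\approx\sum_{k<i}(\E Z_iZ_k)y_k$. This is the linear regression of $Z_i$ on $Z_1,\dots,Z_{i-1}$, applied to $z_1,\dots,z_{i-1}$.

All the blocks $\Sigma_{jk}$ preserve the span of $u_1,\dots,u_i$ and act as scalars on its orthogonal complement. So the conditional covariance of $z_i$ is bounded, and on that complement it equals $s^2I$ with $s^2\approx\operatorname{Var}(Z_i\mid Z_1,\dots,Z_{i-1})$. By Gaussian tail bounds, the fluctuation of $z_i$ has squared norm $\approx s^2$, and its inner product with each earlier vector is $\approx0$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

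Fix a time horizon $T$. We treat both cases together, proving case (P) first wherever the distinction matters.

\medskip\noindent{\bf Step 1: freezing the spherical constraint.}
The standard net bound for Gaussian tensors gives a constant $L$ such that, with probability tending to $1$,
\begin{equation}\label{eq:lip}
\|\nabla H(x)\|+\|\nabla^2H(x)\|_{\mathrm{op}}\le L\qquad\text{for all }\|x\|\le2 .
\end{equation}
Under $\P_1$, the variable $\ip{e_1}{\nabla H(e_1)}$ is Gaussian with mean $\xi'(1)$ and variance $O(1/N)$. By Lemma \ref{lem:plant}, it converges to $\xi'(1)$ in probability under $\P$. Stationarity and \eqref{eq:lip} then imply
\[
\int_0^T\big|\ip{x_s}{\nabla H(x_s)}-\xi'(1)\big|\dd s\to0\quad\text{in probability}.
\]
Also $\E\|\int_0^Tx_s\ip{x_s}{\mathrm dB_s}\|^2=T/N$. By Doob's inequality, \eqref{eq:sde} therefore becomes
\[
x_t=x_0+\int_0^t\big(\nabla H(x_s)-\mu x_s\big)\dd s+\sqrt2B_t+o(1),
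\]
where the error tends to $0$ in probability, in the norm $\|\cdot\|$ and uniformly on $[0,T]$. The same holds for $y_t$.

\medskip\noindent{\bf Step 2: discretization.}
Fix a small step $h$, with $\tau/h$ an integer in case (P). Let $X_0=x_0$ and
\[
X_{k+1}=X_k+h\big(\nabla H(X_k)-\mu X_k\big)+\sqrt2\,(B_{(k+1)h}-B_{kh})+h\zeta_k ,
\]
where the $\zeta_k$ are new independent standard Gaussian vectors. Define $Y_k$ in the same way from $y_0$ and the Brownian motion of $y$, with an independent copy of $(\zeta_k)$.

With probability tending to $1$ as $N\to\infty$, the oscillation of $B$ within each step and the partial sums of $h\zeta_k$ all have norm $O(\sqrt h)$. Step 1, \eqref{eq:lip} and Gronwall's inequality give
\begin{equation}\label{eq:euler}
\sup_{t\le T}\big(\|x_t-X_{\lfloor t/h\rfloor}\|+\|y_t-Y_{\lfloor t/h\rfloor}\|\big)\le c_T\sqrt h
\end{equation}
with probability tending to $1$. For small $h$, the same induction keeps the scheme inside the ball of radius $2$. The constant $c_T$ does not depend on $h$.

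\medskip\noindent{\bf Step 3: the limit of the scheme.}
The sequence $X_0,Y_0,X_1,Y_1,\dots$ has the form \eqref{eq:iter}, with $n=1$ in case (P) and $n=2$ in case (I). The noise attached to $X_k$ is $\sqrt2(B_{(k+1)h}-B_{kh})/h+\zeta_k$, so $\Theta\ge I$.

By induction, and because $\xi'(0)=0$, the scalar variable corresponding to $X_k$ has the form $c_kE_1+h\sum_{j<k}R_{kj}Z_j^X$. It involves only the variables $Z_j^X$ attached to the first copy. The variable corresponding to $Y_k$ has the same coefficients, with $E_n$ and $Z_j^Y$ in place of $E_1$ and $Z_j^X$. Let $q_{kl}$ be the covariance within one copy and $Q_{kl}$ the covariance between the copies. Then $c_0=1$, $R_{l+1,l}=1$, and
\begin{align*}
c_{k+1}&=c_k+h\Big(-\mu c_k+\xi'(c_k)+h\sum_{j<k}\xi''(q_{kj})R_{kj}c_j\Big),\\
R_{k+1,l}&=R_{kl}+h\Big(-\mu R_{kl}+h\sum_{l<j<k}\xi''(q_{kj})R_{kj}R_{jl}\Big)\qquad(k>l),\\
q_{kl}&=c_kc_l+h^2\sum_{i<k,\,j<l}R_{ki}R_{lj}\Big(\xi'(q_{ij})+\big(\tfrac2h+1\big)\mathbf 1_{i=j}\Big),\\
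Q_{kl}&=\iota\,c_kc_l+h^2\sum_{i<k,\,j<l}R_{ki}R_{lj}\Big(\xi'(Q_{ij})+\tfrac2h\mathbf 1_{i=j}\mathbf 1_{ih\ge\tau}\Big).
\end{align*}
Here $\iota=1$ in case (P). In case (I), take $\iota=0$ and $\tau=0$. By Lemma \ref{lem:se}, under the planted law,
\begin{equation}\label{eq:gram}
\ip{X_k}{X_l}\approx q_{kl},\qquad\ip{X_k}{Y_l}\approx Q_{kl}.
\end{equation}

\medskip\noindent{\bf Step 4: the limit $h\to0$.}
Substitute
\[
C(kh),\qquad R((k-l)h),\qquad C((k-l)h),\qquad C((k-l)h)-\Delta(kh,lh)
\]
for $c_k$, $R_{kl}$, $q_{kl}$ and $Q_{kl}$. By Lemma \ref{lem:C}(c), the first two recursions hold with error $O(h^2)$, and their initial conditions hold with error $O(h)$. By Lemma \ref{lem:C}(e) and \eqref{eq:damage}, the last two equations hold with error $O(h)$.

Let $\eps_k$ be the largest difference between these functions and the discrete solution, over all indices at most $k$. As long as $\eps_{k-1}\le1$, the first two recursions bound the differences for $c$ and $R$ at level $k$. The last two equations then bound those for $q$ and $Q$. The result is
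\[
\eps_k\le c_T'\Big(h+h\sum_{j<k}\eps_j\Big).
\]
Hence $\eps_k=O(h)$ for $kh\le T$.

\medskip\noindent{\bf Step 5: conclusion.}
In case (P), Lemma \ref{lem:plant} turns \eqref{eq:gram} into convergence in probability under $\P$. Combining this with \eqref{eq:euler} and Step 4, and letting $h\to0$, proves the theorem in that case. In particular, $\ip{x_0}{x_t}\to C(t)$.

In case (I) the same argument applies once we know that $\ip{x_0}{y_0}\to0$ under $\P$. Given $H$, the dynamics is reversible. So for every function $f$, the expectation of $f(x_0)f(x_t)$ is at least the square of the Gibbs mean of $f$. Apply this to $f(x)=x_ix_j/N$ and sum over $i,j$. We get
\[
\limsup_{N\to\infty}\E\ip{x_0}{y_0}^2\le\lim_{N\to\infty}\E\ip{x_0}{x_t}^2=C(t)^2 .
\]
Letting $t\to\infty$ completes the proof. \qed

\end{document}
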